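\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
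\newcommand{\Reg}[1]{\mathcal{R}_{#1}^{\rm S-DPC}(\mathbf{S})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\title{A Fixed-Point Proof for the Capacity Region of Gaussian MIMO
Broadcast Channels with Common and Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two-user Gaussian multiple-input multiple-output (MIMO)
broadcast channel that carries one common message and two mutually
confidential messages. Its capacity region was found by Ekrem and Ulukus,
and by Liu, Liu, Poor and Shamai. We give a short proof of their result for
arbitrary channel matrices and an arbitrary covariance constraint. Our
converse extracts the required covariance matrices directly from a given
code, using de Bruijn's identity and Brouwer's fixed-point theorem. It needs
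no extremal entropy inequality, no optimality conditions, no
single-letterization and no reduction to aligned channels. The same argument
gives the sum rate converse for the channel with common and private messages.
\end{abstract}

\section{Introduction}

We consider a multi-antenna transmitter that serves two users over linear
channels with additive Gaussian noise. One message is meant for both users.
Each user also has a message of its own, about which the other user should
learn nothing. This model is known as the {\it Gaussian multiple-input
multiple-output (MIMO) broadcast channel with common and confidential
messages}.

Three special cases were solved before the general one. Keeping a single
confidential message gives the MIMO wiretap
channel~\cite{Khisti,Oggier,LiuShamai}. Keeping the common message and one
confidential message gives the model of~\cite{Ly}. Keeping the two
confidential messages gives the model of~\cite{LLPS10}, whose capacity region
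is attained by secret dirty-paper coding (S-DPC). For all three messages,
Ekrem and Ulukus~\cite{EU} and, independently, Liu, Liu, Poor and
Shamai~\cite{LLPS13} showed that S-DPC superposed on a Gaussian codebook is
optimal, with either encoding order.

The converse proofs in~\cite{EU,LLPS13} have the same five stages. They derive
the Karush--Kuhn--Tucker (KKT) conditions of a non-convex weighted sum rate
problem, build an enhanced channel~\cite{WSS} from the multipliers, obtain a
single-letter outer bound for that channel, evaluate it by quoting the
extremal inequality of~\cite{WLSSV}, and pass from aligned to general channels
by approximation. Later work offers other routes to Gaussian optimality. The
doubling method of Geng and Nair~\cite{GengNair}, applied in~\cite{Goldfeld}
to a model with one confidential message, requires a factorization property,
the existence of a maximizing distribution and a characterization of the
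Gaussian law. The monotone path method of Xu and Chen~\cite{XuChen} starts
from KKT conditions. Both serve to evaluate a single-letter bound along its
supporting hyperplanes.

Here, we solve no optimization problem. Given a code, we write the difference
between its mutual information and that of a Gaussian input with covariance
$\bK$ as a weighted trace of a matrix $\bDelta$. This matrix is an integral of
estimation errors, so it grows when the channel is degraded. Brouwer's theorem
gives a $\bK$ for which $\bDelta$ vanishes at an enhanced receiver. Then
$\bDelta\succeq\bzero$ at both actual receivers, and all rate bounds follow
with this one $\bK$. Channel matrices are never inverted, so the general
channel is treated directly. Moreover, each achievable triple is placed in the
S-DPC region itself, so the convexity of that region need not be checked.

Several ingredients come from earlier work. The enhanced receiver plays the
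same role as in~\cite{LiuShamai,Ly,EU,LLPS13}, and its closed form is a version
of the generalized eigenvalue construction in~\cite{Bustin,LLPS10}.
Interpolating toward a Gaussian input and applying de Bruijn's identity is
classical~\cite{DCT}, and underlies the extremal inequalities
in~\cite{LiuViswanath,LiuShamai,WLSSV}. The rotated pair of inputs that we use
appears in~\cite{Rioul,XuChen}. Closest in spirit is~\cite{EUalt}, which treats
the degraded broadcast channel by matching a covariance matrix to the input
distribution through the intermediate value theorem. Related comparisons with
entropy-matched Gaussian vectors are derived from Brascamp--Lieb type
inequalities in~\cite{Aras}. To our knowledge, the new step is to keep the
integrated gap as a matrix and make it vanish at a fixed point, which selects
the covariance matrix and the enhanced receiver together. We claim no novelty
for achievability, which is included for completeness.

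\section{Channel Model and Main Result}

The input $\bX\in\mathbb{R}^t$ and the two outputs are related by
\begin{align}
\bY_j=\bH_j\bX+\bN_j,\qquad j=1,2
\end{align}
where $\bH_j$ is any $r_j\times t$ matrix, and the noise
$\bN_j\sim\mathcal{N}(\bzero,\bSigma_j)$, with $\bSigma_j\succ\bzero$, is
independent across channel uses. A code of length $n$ maps independent uniform
messages $W_0,W_1,W_2$ of rates $R_0,R_1,R_2$, possibly at random, to an input
sequence $\bX^n$ with
\begin{align}
\frac1n\sum_{i=1}^n E\left[\bX_i\bX_i^\top\right]\preceq\bS
\label{constraint}
\end{align}
where $\bS\succeq\bzero$ may be singular. A rate triple is achievable if, for
some sequence of codes, user $j$ decodes $(W_0,W_j)$ with vanishing error
probability and
\begin{align}
\frac1n I(W_1;W_0,W_2,\bY_2^n)\to0,\qquad
\frac1n I(W_2;W_0,W_1,\bY_1^n)\to0
\label{secrecy}
\end{align}
The capacity region $\mathcal{C}(\bS)$ is the closure of the set of such
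triples. Logarithms are natural. In terms of the functions
\begin{align}
g_j(\bK)=\frac12\log\frac{|\bH_j\bK\bH_j^\top+\bSigma_j|}{|\bSigma_j|},
\qquad j=1,2
\end{align}
the result to be proved reads as follows.

\begin{Theo}[\cite{EU,LLPS13}]
\label{main}
Let $\Reg{12}$ be the set of non-negative triples $(R_0,R_1,R_2)$ for which
\begin{align}
R_0&\le\min_{j=1,2}\left\{g_j(\bS)-g_j(\bK_1+\bK_2)\right\}\label{rate0}\\
R_1&\le g_1(\bK_1+\bK_2)-g_1(\bK_2)-g_2(\bK_1+\bK_2)+g_2(\bK_2)\label{rate1}\\
R_2&\le g_2(\bK_2)-g_1(\bK_2)\label{rate2}
\end{align}
hold for some $\bK_1,\bK_2\succeq\bzero$ with $\bK_1+\bK_2\preceq\bS$. Define
$\Reg{21}$ by exchanging the roles of the users. Then
\begin{align}
\mathcal{C}(\bS)=\Reg{12}=\Reg{21}
\end{align}
\end{Theo}

The definition of $\mathcal{C}(\bS)$ treats the users symmetrically, so it
suffices to prove $\mathcal{C}(\bS)=\Reg{12}$.

\subsection{Whitened and Degraded Channels}
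\label{sec:degraded}

Multiplying $\bY_j$ by $\bSigma_j^{-1/2}$ changes neither $\mathcal{C}(\bS)$
nor $g_j$. Hence, we take $\bSigma_j=\bI$. For any matrix $\bH$ with $t$
columns, {\it the channel $\bH$} is $\bX\mapsto\bH\bX+\bN$ with
$\bN\sim\mathcal{N}(\bzero,\bI)$, and we write
\begin{align}
g(\bH,\bK)=\frac12\log|\bI+\bH\bK\bH^\top|
\end{align}
so that $g_j(\bK)=g(\bH_j,\bK)$.

We say that $\tH$ {\it dominates} $\bH$ if $\bH^\top\bH\preceq\tH^\top\tH$. In
that case $\tH\mathbf{x}\mapsto\bH\mathbf{x}$ is a well-defined contraction,
so $\bH=\bC\tH$ for some $\bC$ with $\bC\bC^\top\preceq\bI$. Thus, the channel
$\bH$ is a degraded version of the channel $\tH$: multiply the output of the
latter by $\bC$, and add independent Gaussian noise with covariance
$\bI-\bC\bC^\top$.

\section{Proof of Theorem~\ref{main}}

\subsection{Achievability}

We use the following Gaussian form of the inner bound of Xu, Cao and
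Chen~\cite{XCC}. A proof is included in Appendix~\ref{app:coding}.

\begin{Lem}
\label{lem:coding}
Let $(V_0,V_1,V_2,\bX)$ be jointly Gaussian and independent of the noise, with
$E[\bX\bX^\top]\preceq\bS$, $V_0$ independent of $(V_1,V_2)$, and
$I(V_1;V_2)<\infty$. Then $\mathcal{C}(\bS)$ contains every non-negative triple
with
\begin{align}
R_0&\le\min\{I(V_0;\bY_1),I(V_0;\bY_2)\}\\
R_1&\le I(V_1;\bY_1|V_0)-I(V_1;V_2,\bY_2|V_0)\\
R_2&\le I(V_2;\bY_2|V_0)-I(V_2;V_1,\bY_1|V_0)
\end{align}
\end{Lem}

We make the dirty-paper choice~\cite{Costa} used in~\cite{LLPS10,EU,LLPS13}.
Let $\bU_0,\bU_1,\bU_2$ be independent zero-mean Gaussian vectors with
covariances $\bS-\bK_1-\bK_2$, $\bK_1$, $\bK_2$. Put
$\bA=\bK_2\bH_2^\top(\bI+\bH_2\bK_2\bH_2^\top)^{-1}$ and
\begin{align}
\bX=\bU_0+\bU_1+\bU_2,\quad V_0=\bU_0,\quad V_1=\bU_1,\quad
V_2=\bU_2+\bA\bH_2\bU_1
\end{align}
Then $I(V_0;\bY_j)=g_j(\bS)-g_j(\bK_1+\bK_2)$, which gives (\ref{rate0}).
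Conditioning on $V_0$ amounts to replacing $\bY_j$ by
$\bY_j'=\bY_j-\bH_j\bU_0$.

The vector $V_2-\bA\bY_2'=\bU_2-\bA(\bH_2\bU_2+\bN_2)$ is the error of the
conditional mean estimate of $\bU_2$ from $\bH_2\bU_2+\bN_2$. It is independent
of the pair $(\bU_1,\bH_2\bU_2+\bN_2)$, and hence of $\bY_2'$. We take
differential entropies on the range of $\bK_2$, which contains the range of
$\bA$. This gives $h(V_2|\bY_2')=h(\bU_2)-g_2(\bK_2)$ and
$h(V_2|V_1)=h(\bU_2)$. Therefore, $I(V_1;V_2)$ is finite and
\begin{align}
I(V_2;\bY_2')&=I(V_1;V_2)+g_2(\bK_2)\label{dpc1}\\
I(V_2;V_1,\bY_1')&=I(V_1;V_2)+g_1(\bK_2)\label{dpc2}\\
I(V_1;\bY_1')&=g_1(\bK_1+\bK_2)-g_1(\bK_2)\label{dpc3}\\
I(V_1;V_2,\bY_2')&=I(V_1;V_2)+I(V_1,V_2;\bY_2')-I(V_2;\bY_2')\label{dpc4}\\
&=g_2(\bK_1+\bK_2)-g_2(\bK_2)\label{dpc5}
\end{align}
where (\ref{dpc2}) and (\ref{dpc4}) use the chain rule, and (\ref{dpc5}) uses
(\ref{dpc1}). Subtracting (\ref{dpc5}) from (\ref{dpc3}) gives (\ref{rate1}),
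and subtracting (\ref{dpc2}) from (\ref{dpc1}) gives (\ref{rate2}). Hence,
$\Reg{12}\subseteq\mathcal{C}(\bS)$.

\subsection{Converse}

Let $(R_0,R_1,R_2)$ be achievable, and consider the code of length $n$. Let
$\bY_{\bH}^n$ be the output of the channel $\bH$ when its input is $\bX^n$,
and define
\begin{align}
\phi(\bH)=\frac1n I(\bX^n;\bY_{\bH}^n|W_0)
\end{align}
We first bound the rates in terms of $\phi$. Below, $\epsilon_n\to0$ depends
only on the rates, error probabilities and leakages of the codes. By Fano's
inequality, for $j=1,2$,
\begin{align}
R_0-\epsilon_n\le\frac1nI(W_0;\bY_j^n)
=\frac1nI(\bX^n;\bY_j^n)-\phi(\bH_j)\le g_j(\bS)-\phi(\bH_j)
\label{outer0}
\end{align}
where the last step uses the maximum entropy theorem, the concavity of
$\log|\cdot|$ and (\ref{constraint}).

Next, let $\tH$ be any matrix that dominates both $\bH_1$ and $\bH_2$, and
denote its output by $\tY^n$. The decoding and secrecy requirements involve one
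output at a time, so we may assume the Markov chain
$(W_0,W_1,W_2)\to\bX^n\to\tY^n\to(\bY_1^n,\bY_2^n)$. Then
\begin{align}
n(R_1-\epsilon_n)&\le I(W_1;\bY_1^n|W_0)-I(W_1;\bY_2^n|W_0)\label{fano}\\
&\le I(W_1;\tY^n|W_0)-I(W_1;\bY_2^n|W_0)\label{markov}\\
&=I(W_1;\tY^n|W_0,\bY_2^n)\\
&\le I(\bX^n;\tY^n|W_0,\bY_2^n)\\
&=n\phi(\tH)-n\phi(\bH_2)\label{outer1}
\end{align}
where (\ref{fano}) follows from Fano's inequality and (\ref{secrecy}), and
(\ref{markov})--(\ref{outer1}) follow from the Markov chain. In the same way,
\begin{align}
R_2-\epsilon_n\le\phi(\tH)-\phi(\bH_1)\label{outer2}
\end{align}

It remains to choose $\tH$ and to replace $\phi$ by its Gaussian counterpart.
We need two lemmas. The first is linear algebra, and is proved in
Appendix~\ref{app:enhance}.

\begin{Lem}
\label{lem:enhance}
There is a $t\times t$ matrix $\tH(\bK)$, depending continuously on
$\bK\succ\bzero$, that dominates $\bH_1$ and $\bH_2$ and satisfies
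\begin{align}
g(\tH(\bK),\bK)=g_1(\bK)-g_1(\bB)+g_2(\bB)\label{enhance}
\end{align}
for some $\bB$ with $\bzero\preceq\bB\preceq\bK$.
\end{Lem}

The second lemma expresses the gap between $\phi$ and $g$ through a matrix. It
is proved in Appendix~\ref{app:gap}.

\begin{Lem}
\label{lem:gap}
For the given code, there are symmetric $t\times t$ matrices
$\bDelta(\bH,\bK)$, defined for all channels $\bH$ and all $\bK\succeq\bzero$,
with the following properties.
\begin{itemize}
\item[(a)] If $\tH$ dominates $\bH$, then
$\bDelta(\bH,\bK)\succeq\bDelta(\tH,\bK)$.
\item[(b)] $-\left(1+\tr(\bH\bK\bH^\top)\right)\bK
\preceq\bDelta(\bH,\bK)\preceq\bS-\bK$.
\item[(c)] $\bDelta$ is continuous in $(\bH,\bK)$, for $\bH$ of any fixed size.
\item[(d)] $\phi(\bH)-g(\bH,\bK)=\frac12\tr\left[
(\bI+\bH\bK\bH^\top)^{-1}\bH\,\bDelta(\bH,\bK)\,\bH^\top\right]$.
\end{itemize}
\end{Lem}

We now select the covariance matrix. The set
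$\mathcal{K}=\{\bK:\bzero\preceq\bK\preceq\bS\}$ is non-empty, compact and
convex, and $\tH_{\bK}=\tH(\bK+\bI/n)$ is continuous on it. Choose a constant
$\lambda$ with $\lambda\ge1+\tr(\tH_{\bK}\bK\tH_{\bK}^\top)$ for all
$\bK\in\mathcal{K}$, and define
\begin{align}
\Psi(\bK)=\bK+\frac1\lambda\bDelta(\tH_{\bK},\bK)
\end{align}
This map is continuous by (c), and (b) gives
\begin{align}
\bzero\preceq\Psi(\bK)\preceq\bK+\frac1\lambda(\bS-\bK)\preceq\bS
\end{align}
By Brouwer's theorem, a continuous map of a non-empty compact convex subset of
a Euclidean space into itself has a fixed point. Let $\bK^{(n)}$ be a fixed
point of $\Psi$, and set $\tH=\tH_{\bK^{(n)}}$. Then
$\bDelta(\tH,\bK^{(n)})=\bzero$, so $\bDelta(\bH_j,\bK^{(n)})\succeq\bzero$ by
(a). Property (d) turns these two facts into
\begin{align}
\phi(\tH)=g(\tH,\bK^{(n)}),\qquad
\phi(\bH_j)\ge g_j(\bK^{(n)}),\quad j=1,2
\label{comparison}
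\end{align}
Since $g$ is increasing in its second argument, Lemma~\ref{lem:enhance} yields
\begin{align}
\phi(\tH)\le g(\tH,\bK^{(n)}+\bI/n)
=g_1(\bK^{(n)}+\bI/n)-g_1(\bB^{(n)})+g_2(\bB^{(n)})
\label{top}
\end{align}
for some $\bzero\preceq\bB^{(n)}\preceq\bK^{(n)}+\bI/n$.

Finally, we insert (\ref{comparison}) and (\ref{top}) into (\ref{outer0}),
(\ref{outer1}) and (\ref{outer2}). We let $n\to\infty$ along a subsequence on
which the bounded pair $(\bK^{(n)},\bB^{(n)})$ converges, say to $(\bK,\bB)$.
Then $\bzero\preceq\bB\preceq\bK\preceq\bS$ and
\begin{align}
R_0&\le g_j(\bS)-g_j(\bK),\qquad j=1,2\\
R_1&\le g_1(\bK)-g_1(\bB)-g_2(\bK)+g_2(\bB)\\
R_2&\le g_2(\bB)-g_1(\bB)
\end{align}
These are (\ref{rate0})--(\ref{rate2}) with $\bK_1=\bK-\bB$ and $\bK_2=\bB$.
The region $\Reg{12}$ is closed, because its bounds are continuous on a compact
set of pairs $(\bK_1,\bK_2)$. Hence, $\mathcal{C}(\bS)\subseteq\Reg{12}$, and
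Theorem~\ref{main} is proved.

\section{Connections to the Channel with Common and Private Messages}

Suppose that (\ref{secrecy}) is dropped. Weingarten~\cite{thesis} showed that,
for each common message rate, dirty-paper coding with either encoding order
attains the largest $R_1+R_2$. The whole capacity region was later found
in~\cite{GengNair}. Ekrem and Ulukus~\cite{EU} related Theorem~\ref{main} to
the sum rate result by matching the KKT conditions of the two problems.

In our approach, both converses come from the same fixed point. Secrecy was not
used in (\ref{outer0}), (\ref{comparison}) or (\ref{top}). The enhanced
receiver can simulate both users, so it can decode $(W_1,W_2)$, and
\begin{align}
R_1+R_2-\epsilon_n\le\frac1nI(W_1,W_2;\tY^n|W_0)\le\phi(\tH)
\end{align}
Passing to the limit as before, we find $\bK_1,\bK_2$ that satisfy
(\ref{rate0}) and
\begin{align}
R_1+R_2\le\left[g_1(\bK_1+\bK_2)-g_1(\bK_2)\right]+g_2(\bK_2)
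\end{align}
The right-hand side is the dirty-paper sum rate for one encoding order. The
other order follows by symmetry.

\section{Conclusions}

We gave a direct proof of the capacity region of the Gaussian MIMO broadcast
channel with common and confidential messages. The converse rests on the
comparison (\ref{comparison}). For every code, some Gaussian input conveys the
same information as the code, given $W_0$, to an enhanced receiver, and no more
than the code to either user. Its covariance matrix is obtained as a fixed
point, which removes the need to study the boundary of the region.

\appendix

\section{Proof of Lemma~\ref{lem:coding}}
\label{app:coding}

We use the random binning method of~\cite{YAG}. Since $\mathcal{C}(\bS)$ is
closed, we may assume that each rate is zero or strictly below its bound. The
strict inequalities survive if we scale $\bX$ by some $a<1$ close to $1$. They
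also survive if we then quantize $V_0,V_1,V_2$ finely, leaving $\bX$ unchanged.
Indeed, by the independence of $V_0$, every term is a finite unconditional
mutual information, such as $I(V_1;V_0,\bY_1)$, and is the limit of its
quantized versions. Thus, we may assume that the $V_j$ take finitely many
values and $E[\bX\bX^\top]\preceq a^2\bS$.

Let $O_0$ be a constant, $O_1=(V_0,V_2,\bY_2)$ and $O_2=(V_0,V_1,\bY_1)$. The
rate bounds allow us to choose
\begin{align}
b_0>\max_{j=1,2}H(V_0|\bY_j),\qquad b_j>H(V_j|V_0,\bY_j),\quad j=1,2
\end{align}
such that $R_j+b_j<H(V_j|O_j)$ for each $j\in\{0,1,2\}$ with $R_j>0$. Consider
$n$ i.i.d.\ copies of all the variables. We call $W$ {\it nearly uniform given}
$O$ if their joint law is within $o(1)$, in total variation, of the uniform law
times the law of $O$. We use two standard facts.
\begin{itemize}
\item Slepian--Wolf coding~\cite{SW}: there are functions $F_j$ of $V_j^n$ with
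$\lceil e^{nb_j}\rceil$ values, $j=0,1,2$, such that user $j\in\{1,2\}$ recovers
$V_0^n$ and then $V_j^n$ from $(F_0,F_j,\bY_j^n)$ with vanishing error
probability.
\item Privacy amplification~\cite{BBCM}: there are functions $W_j$ of $V_j^n$
with $\lceil e^{nR_j}\rceil$ values such that $W_j$ is nearly uniform given
$(F_j,O_j^n)$. This is trivial if $R_j=0$.
\end{itemize}
Both facts hold with continuous side information $O$, since they need only the
law of large numbers for $-\log p(V^n|O^n)$. The first is a union bound over
the at most $e^{n(H(V|O)+\delta)}$ conditionally typical sequences. For the
second, choose the function $W$ uniformly at random. By the Cauchy--Schwarz
inequality, the sequences with $p(v^n|O^n)\le e^{-n(H(V|O)-\delta)}$ contribute
$O(e^{n(R+b-H(V|O)+\delta)/2})$ to the expected total variation, and the
remaining ones have vanishing probability.

Put $F=(F_0,F_1,F_2)$. Then $W_1$ is nearly uniform given
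$(F,W_0,W_2,\bY_2^n)$, and $W_2$ is nearly uniform given
$(F,W_0,W_1,\bY_1^n)$. Also, $W_0$ is nearly uniform given $F$, because $V_0$
is independent of $(V_1,V_2)$. By the triangle inequality, $W=(W_0,W_1,W_2)$ is
nearly uniform given $F$. Moreover,
$\frac1n\sum_i\bX_i\bX_i^\top\preceq\bS$ with probability tending to one, by
the law of large numbers on the range of $\bS$.

We now define the code. Let $W$ be exactly uniform, draw $F$ independently from
its law above, and reveal $F$ to all parties. The encoder draws $\bX^n$ from
its conditional law given $(W,F)$ in the i.i.d.\ experiment. It sends zeros
instead if that law is undefined, or if the drawn sequence violates
$\frac1n\sum_i\bX_i\bX_i^\top\preceq\bS$. The law of $(W,F,\bY_1^n,\bY_2^n)$
differs from that in the i.i.d.\ experiment by $o(1)$ in total variation. Thus,
the decoding errors still vanish, and $W_1,W_2$ remain nearly uniform given the
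variables listed above.

A law within total variation $\delta$ of the uniform law on $m$ points has
entropy at least $(1-\delta)\log m-\log2$, by coupling and Fano's inequality.
Applying this to the conditional laws of $W_1$ and $W_2$, we get
\begin{align}
I(W_1;W_0,W_2,\bY_2^n|F)+I(W_2;W_0,W_1,\bY_1^n|F)=o(n)
\end{align}
To finish, fix a value of $F$ at which the sum of the error probabilities and
the normalized leakages does not exceed its mean.

\section{Proof of Lemma~\ref{lem:enhance}}
\label{app:enhance}

Let $\bP_j=\bK^{-1}+\bH_j^\top\bH_j$, so that
$g_j(\bK)=\frac12\log(|\bK||\bP_j|)$. Let $d_k$ and $\mathbf{v}_k$ be the
eigenvalues and orthonormal eigenvectors of
$\bP_1^{-1/2}\bP_2\bP_1^{-1/2}$. Define
\begin{align}
\tilde{\bP}=\bP_1^{1/2}\Big(\sum_{k=1}^t\max\{d_k,1\}\,
\mathbf{v}_k\mathbf{v}_k^\top\Big)\bP_1^{1/2},\qquad
\tH(\bK)=(\tilde{\bP}-\bK^{-1})^{1/2}
\end{align}
Since $\tilde{\bP}\succeq\bP_j$ for $j=1,2$, the square root exists and
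dominates $\bH_1$ and $\bH_2$. It is continuous in $\bK$, because applying a
continuous function to the eigenvalues of a symmetric matrix is a continuous
operation. Furthermore,
\begin{align}
g(\tH(\bK),\bK)-g_1(\bK)=\frac12\log\frac{|\tilde{\bP}|}{|\bP_1|}
=\frac12\sum_{k:\,d_k>1}\log d_k
\label{eigen}
\end{align}
If no $d_k$ exceeds $1$, take $\bB=\bzero$. Otherwise, let $\bL$ have the
columns $\bP_1^{-1/2}\mathbf{v}_k$ with $d_k>1$, and take
$\bB=\bL(\bL^\top\bK^{-1}\bL)^{-1}\bL^\top$. The matrix
$\bK^{-1/2}\bB\bK^{-1/2}$ is an orthogonal projection, so
$\bzero\preceq\bB\preceq\bK$. The identity $|\bI+\bA\bC|=|\bI+\bC\bA|$ gives
\begin{align}
g_j(\bB)=\frac12\log\frac{|\bL^\top\bP_j\bL|}{|\bL^\top\bK^{-1}\bL|},
\qquad j=1,2
\end{align}
Here $\bL^\top\bP_1\bL=\bI$, and $\bL^\top\bP_2\bL$ is diagonal with entries
$d_k>1$. Thus, $g_2(\bB)-g_1(\bB)$ equals (\ref{eigen}), which proves
(\ref{enhance}).

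\section{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

We write $\mmse(\bT|O)$ for the covariance matrix of $\bT-E[\bT|O]$. It is at
most $E[\bT\bT^\top]$, and it decreases in the positive semi-definite order
when more is observed.

Let $\bH$ have $r$ rows. For $i=1,\ldots,n$, let
$\bG_i\sim\mathcal{N}(\bzero,\bK)$ and $\bm{\nu}_i\sim\mathcal{N}(\bzero,\bI)$
be mutually independent, and independent of $(W_0,\bX^n)$. For $0\le\tau<1$ and
$\bar\tau=1-\tau$, we rotate the pair $(\bX_i,\bG_i)$, send one component
through the channel, and estimate the other:
\begin{align}
\bZ_i=\bH\left(\sqrt{\bar\tau}\,\bX_i+\sqrt\tau\,\bG_i\right)+\bm{\nu}_i,
\qquad \bT_i=\sqrt\tau\,\bX_i-\sqrt{\bar\tau}\,\bG_i
\end{align}
We define
\begin{align}
\bD_\tau=\frac1n\sum_{i=1}^n\mmse(\bT_i|\bZ^n,W_0),\qquad
\bDelta(\bH,\bK)=\int_0^1\frac{\bD_\tau-\bK}{\tau}\,d\tau
\label{defDelta}
\end{align}
The proofs of (b) and (c) show that the integrand is bounded and continuous on
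$(0,1)$, so the integral exists. We denote the Gaussian part of $\bZ_i$ by
$\bM_i=\sqrt\tau\,\bH\bG_i+\bm{\nu}_i$, and its covariance by
$\bSigma_\tau=\bI+\tau\bH\bK\bH^\top$.

\medskip\noindent{\it Proof of (a).}
By Section~\ref{sec:degraded}, the observation $\bZ^n$ for $\bH$ can be
generated from the one for $\tH$ using independent noise. Hence, $\bD_\tau$ is
at least as large for $\bH$ as for $\tH$.

\medskip\noindent{\it Proof of (b).}
Discarding the observations gives $\bD_\tau\preceq\tau\bS+\bar\tau\bK$.
Revealing $\bX^n$ to the estimator gives
\begin{align}
\bD_\tau\succeq\bar\tau\mmse(\bG_1|\bM_1)
=\bar\tau\left(\bK-\tau\bK\bH^\top\bSigma_\tau^{-1}\bH\bK\right)
\succeq\bK-\tau\left(\bK+\bK\bH^\top\bH\bK\right)
\end{align}
Since $\bK\bH^\top\bH\bK\preceq\tr(\bH\bK\bH^\top)\bK$, the integrand in
(\ref{defDelta}) satisfies both bounds in (b), and so does its integral.

\medskip\noindent{\it Proof of (c).}
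Write $\bG_i=\bK^{1/2}\bm{\xi}_i$ with standard Gaussian $\bm{\xi}_i$. Fix $i$,
and condition on one of the finitely many values of $W_0$. Let $\gamma(z)$ be
the density of $\bZ^n$ at $z$ given $(\bX^n,\bm{\xi}^n)$. It lies in $(0,1]$
and is continuous in the parameters $(\tau,\bH,\bK)$. By dominated convergence,
\begin{align}
p(z)=E[\gamma(z)],\qquad \mathbf{m}(z)=E[\bT_i\gamma(z)],\qquad
q(z)=E\left[\|\bT_i\|^2\gamma(z)\right]
\end{align}
are continuous in the parameters as well. We have
\begin{align}
\mmse(\bT_i|\bZ^n)=E[\bT_i\bT_i^\top]
-\int\frac{\mathbf{m}(z)\mathbf{m}(z)^\top}{p(z)}\,dz
\end{align}
By the Cauchy--Schwarz inequality, the last integrand has norm at most $q(z)$,
and $\int q(z)\,dz=E\|\bT_i\|^2$ is continuous in the parameters. The
generalized dominated convergence theorem shows that $\bD_\tau$ is continuous
in $(\tau,\bH,\bK)$. Bounded convergence in (\ref{defDelta}) then gives (c).

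\medskip\noindent{\it Proof of (d).}
We use de Bruijn's identity in the following form~\cite{Palomar}. Let $\bV$
have finite second moments, and let $\bM\sim\mathcal{N}(\bzero,\bSigma)$, with
$\bSigma\succ\bzero$, be independent of $\bV$. Let $p$ be the density of
$\bV+\bM$, and let $\brho=(\nabla\log p)(\bV+\bM)$ be its score. Then
\begin{align}
\nabla_{\bSigma}\,h(\bV+\bM)=\frac12E[\brho\brho^\top],\qquad
\brho=-\bSigma^{-1}E[\bM|\bV+\bM]
\label{debruijn}
\end{align}
Thus, the $i$th block of the score of $\bZ^n$ given $W_0$ is
$\brho_i=-\bSigma_\tau^{-1}E[\bM_i|\bZ^n,W_0]$. Define
\begin{align}
\bP=\bI+\bH\bK\bH^\top,\qquad
\bJ=\frac1n\sum_{i=1}^nE[\brho_i\brho_i^\top],\qquad
f(\tau)=\frac1nh(\bZ^n|W_0)-\frac r2\log(2\pi e)
\end{align}

We first differentiate $f$. The vector $\bZ_i/\sqrt{\bar\tau}$ is $\bH\bX_i$
plus Gaussian noise of covariance $\bSigma_\tau/\bar\tau$, whose derivative in
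$\tau$ is $\bP/\bar\tau^2$. This scaling multiplies the score by
$\sqrt{\bar\tau}$ and subtracts $\frac r2\log\bar\tau$ from the entropy per
symbol. Applying (\ref{debruijn}) for each value of $W_0$, we obtain
\begin{align}
f'(\tau)=\frac{1}{2\bar\tau}\tr(\bP\bJ-\bI),\qquad 0\le\tau<1
\label{derivative}
\end{align}
At one end, $f(0)=\phi(\bH)$. At the other, conditioning on $\bX^n$ and the
maximum entropy theorem give
$g(\bH,\tau\bK)\le f(\tau)\le g(\bH,\bar\tau\bS+\tau\bK)$, so
$f(\tau)\to g(\bH,\bK)$ as $\tau\to1$.

We next relate $\bJ$ to $\bD_\tau$. With
$\bQ_i=\bH\bG_i+\sqrt\tau\,\bm{\nu}_i$, we have
\begin{align}
\sqrt{\bar\tau}\,\bH\bT_i=\sqrt\tau\,\bZ_i-\bQ_i,\qquad
E[\bQ_i\bM_i^\top]=\sqrt\tau\,\bP
\label{rotation}
\end{align}
By the second identity, the zero-mean Gaussian vector
$\bQ_i-\sqrt\tau\,\bP\bSigma_\tau^{-1}\bM_i$ is independent of
$(\bM^n,\bX^n,W_0)$. Hence, $E[\bQ_i|\bZ^n,W_0]=-\sqrt\tau\,\bP\brho_i$, and
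the first identity in (\ref{rotation}) gives
\begin{align}
\bar\tau\,\bH\bD_\tau\bH^\top=\frac1n\sum_{i=1}^n\mmse(\bQ_i|\bZ^n,W_0)
=\bH\bK\bH^\top+\tau\bI-\tau\bP\bJ\bP
\end{align}
Equivalently, $\bar\tau\,\bH(\bD_\tau-\bK)\bH^\top=\tau(\bP-\bP\bJ\bP)$.
Comparing this with (\ref{derivative}), we get
\begin{align}
-f'(\tau)=\frac12\tr\left[\bP^{-1}\bH\,\frac{\bD_\tau-\bK}{\tau}\,
\bH^\top\right]
\end{align}
Integrating over $0<\tau<1$ proves (d).

\end{document}
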